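\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbf C}
\def\U{\mathcal U}
\def\Lie{\mathcal L}
\def\fc{\mathfrak c}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\RD}{\operatorname{RD}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Analytic complexity of algebraic functions\\
and resolvent degree\\[4pt]
\large Transcendental functions in Hilbert's thirteenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an algebraic function is a superposition of holonomic
functions of $k$ variables if and only if it is a superposition of
algebraic functions of $k$ variables. This remains true if one also allows
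quadratures in any number of variables, automorphic functions, and inverses
of abelian integrals of the second and third kinds. For all these functions,
Hilbert's thirteenth problem is therefore equivalent to its algebraic form.
For $k=1$ we also treat arbitrary analytic functions. In any representation
of an algebraic function they can be replaced, without changing the scheme,
by functions defined implicitly by iterated integrals of algebraic forms.
\end{abstract}

\tableofcontents
\newpage

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A function of $n$ variables has finite analytic complexity of type $n\to k$
if it is locally a superposition of holomorphic functions of $k$ variables
and addition \cite{Bel2007,Bel2016}. M.~A.~Stepanova \cite{Step} found
differentially algebraic functions of infinite complexity, and
V.~K.~Beloshapka \cite{Bel2026} determined which linear systems with constant
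coefficients have solutions of infinite complexity. The question behind this
theory, Hilbert's thirteenth problem, concerns an algebraic function, and no
algebraic function of infinite complexity is known. If the internal functions
must be algebraic, the least possible $k$ is the resolvent degree of Brauer
and Arnold--Shimura \cite{Br,AS,FW}. It is not known whether the resolvent
degree can exceed one; see \cite{RS} for the present state of the problem.

Even a lower bound for the resolvent degree would not, on its face, exclude
a formula with transcendental internal functions. Once $e^x$ and $e^y$ are
available, for example, every algebraic function of the two algebraically
independent quantities $x+y$ and $e^xe^y$ is a function of one argument.
The closest earlier results concern two special situations.
A.~G.~Khovanskii \cite{Kh} studied superpositions of holomorphic functions
and algebroidal functions of one variable near a branch point, with division
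excluded. Beloshapka \cite{BelOne} classified the algebraic functions of
complexity one: they come from addition, multiplication, and addition on an
elliptic curve.

We make the comparison at arbitrary depth. Theorem~\ref{th:main} shows, for
every $k$, that holonomic and automorphic functions, quadratures, and
inverses of abelian integrals with poles never reduce the number of variables
needed. Theorem~\ref{th:one} reduces arbitrary analytic functions of one
variable to iterated integrals and their inversion. We do not prove a lower
bound for the resolvent degree, and the two theorems stop short of the
equivalence for all analytic functions. The remaining case is described at
the end of the paper.

The proofs change the derivations of a field while keeping its algebraic
relations. Lie derivatives of K\"ahler differentials are used as in
Ax \cite{Ax}, and Maurer--Cartan forms as in \cite{BCFN}. Closed fields and
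their specializations were studied in the algebraic setting by
Reichstein \cite{Rei}. Section~\ref{s:one} uses Abel's method of elimination
from web geometry \cite{PP} and a commutator argument of Goursat type.
For linear relations attached to a given algebraic web, Fazoli and
Pereira \cite{FP} proved that the solutions are Liouvillian. Here the
relations are nonlinear and the arguments may be transcendental.

\section{Superpositions and resolvent degree}

\subsection{Schemes and internal functions}

Let $x=(x_1,\ldots,x_n)$, $K_0=\C(x)$, and $k\ge1$.
A \emph{representation of type $n\to k$} of a function $z$ is a system
\begin{equation}\label{eq:rep}
 y_v=g_v(u_v),\quad u_v=\Phi_v(x,y_1,\ldots,y_{v-1})\quad(1\le v\le q),
 \qquad z=\Phi(x,y_1,\ldots,y_q),
\end{equation}
valid on some nonempty open set. Here $\Phi$ is a polynomial, each $\Phi_v$
is a tuple of at most $k$ polynomials, and the $g_v$ are holomorphic.
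The polynomials form the \emph{scheme}, and the $g_v$ are the
\emph{internal functions}. Products can be expressed through sums and
squares, so $z$ has a representation exactly when its complexity is finite.
Each class $\Cl^{n,k}_\ell$ of \cite{Bel2026} is given by finitely many
schemes. Changing only the internal functions therefore does not increase
the depth.

For $z$ algebraic over $K_0$, the \emph{resolvent degree} $\RD(z)$ is the
least $k$ such that $z$ lies in a tower over $K_0$ of the following kind.
Each step adjoins a root of a monic polynomial whose coefficients generate
a field of transcendence degree at most $k$ over $\C$.

A holomorphic germ is \emph{holonomic} if its partial derivatives of all
orders span a finite-dimensional space over the rational functions.
Algebraic functions, $\exp$, $\log$, polylogarithms, and the classical
hypergeometric functions of one or several variables are holonomic.

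\subsection{Towers of differential fields}

Start with the field of meromorphic germs at a point where the functions
under discussion are holomorphic, with derivations
$\partial_i=\partial/\partial x_i$. Iterating Picard--Vessiot and algebraic
extensions gives an algebraically closed differential field $\U$, with
constants $\C$, in which every integrable linear system has a fundamental
matrix. We refer to \cite{Kol,PS} for Picard--Vessiot theory.
The \emph{rank} of a subset of $\U$ is the rank of the matrix
$(\partial_ia)$, where $a$ runs over the subset. It does not change on
passing to the algebraic closure of the field generated.

Let $K\supset K_0$ be a differential subfield of $\U$. We consider four
kinds of steps.

\begin{description}
\item[(A)] Adjoin a root of a monic polynomial over $K$ whose coefficients
have rank at most $k$.

\item[(Q)] Let $\eta$ be a meromorphic differential with at least one pole
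on a smooth projective curve $\Gamma$ over $\C$. Adjoin the coordinates of a
nonconstant point $t\in\Gamma(\U)$ such that $\eta(t)(\partial_i)\in K$
for all $i$.

\item[(L)] Let $S\subset K$ be a finitely generated field with
$\trdeg_\C S\le k$. Let $\omega$ be a square matrix of algebraic $1$-forms
of $S$ with $d\omega+\omega\wedge\omega=0$. Adjoin the entries of an
invertible matrix $Y$ with $\partial_iY=Y\omega(\partial_i)$.

\item[(M)] Let $E$ be a Picard--Vessiot extension, with semisimple Galois
group, of an algebraic function field of $p\le k$ variables. Let
$\tau_1,\ldots,\tau_p\in E$ be functionally independent, so that the elements
of $E$ are functions of $\tau$. Let $u_1,\ldots,u_p\in K$ be functionally
independent. Adjoin all $f(u)$, $f\in E$. Formally, we adjoin the image of an
embedding $E\to\U$ that sends $\tau$ to $u$ and respects the chain rule.
\end{description}

Steps (Q) with $\eta=dt$ and $\eta=dt/t$ are quadratures and exponentials of
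quadratures. They are not restricted to $k$ variables. Other choices of
$\eta$ invert abelian integrals of the second and third kinds; for instance,
$\eta=dt+dt/t$ gives the Lambert function. Steps (M) include the modular
function $j$ and the automorphic functions of Fuchsian groups of finite
covolume. They also include Hilbert and Siegel modular functions of at most
$k$ independent arguments.

\begin{theorem}[Comparison theorem]\label{th:main}
For an algebraic function $z$ and $k\ge1$, the following conditions are
equivalent.
\begin{enumerate}
\item $\RD(z)\le k$.
\item $z$ has a representation of type $n\to k$ with holonomic internal
functions.
\item $z$ lies in a finite tower of steps {\rm(A), (Q), (L), (M)} over $K_0$.
\end{enumerate}
\end{theorem}

The theorem is proved in Section~\ref{s:elim}, after the preparations of
Sections~\ref{s:closed} and~\ref{s:forms}.

\subsection{Internal functions of one variable}

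Let $V$ be a smooth algebraic variety of dimension $b$. Let $\theta$ be a
regular flat $1$-form on $V$ with values in a nilpotent Lie algebra of class
at most $r$. A local solution $Z$ of $Z^{-1}dZ=\theta$ takes values in the
corresponding unipotent group, and regular functions of $Z$ are iterated
integrals of algebraic forms. Take $b-1$ functions with independent
differentials, each of which is regular on $V$ or is a regular function
of $Z$. Let $u,y$ be regular functions on $V$. If $u$ is a local coordinate
on a common level curve of these $b-1$ functions, then $y=g(u)$ on that
curve. We call such a germ $g$ \emph{unipotent of class at most $r$}.

Class zero gives the algebraic functions. Class one gives the functions
defined implicitly by abelian integrals, among them $\log$, $\exp$,
and $\wp$.

\begin{theorem}[Reduction of internal functions]\label{th:one}
Let \eqref{eq:rep} represent an algebraic function $z$, with $k=1$ and
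arbitrary holomorphic $g_v$. Divide the coordinates $x_i$ and the nonconstant
arguments $u_v$ into classes of functionally dependent elements, and let $m$
be the number of classes. Then $z$ has a representation with the same scheme
in which every internal function is unipotent of class at most
$\max(m-2,0)$.
\end{theorem}

This theorem is proved in Section~\ref{s:one}.

\section{Closed fields and Puiseux series}\label{s:closed}

In this section $K$ is any field containing $\C$, with $n$ derivations that
vanish on $\C$. Further constants are allowed. We call $K$ \emph{$k$-closed}
if every monic polynomial over $K$ whose coefficients have rank at most $k$
splits in $K$. Such a field is closed under radicals. The smallest $k$-closed
extension $K^{(k)}\subset\overline K$ is the union of all towers of
steps~(A). In $\overline K_0$, rank coincides with transcendence degree, so
\begin{equation}\label{eq:rd}
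 K_0^{(k)}=\{z\in\overline K_0:\RD(z)\le k\}.
\end{equation}

\begin{lemma}[Puiseux series]\label{l:puiseux}
Let $K$ be $k$-closed. Extend the derivations termwise to
$\mathcal P(K)=\bigcup_rK((s^{1/r}))$, with $\partial_is\in sK[[s]]$.
Then $\mathcal P(K)$ is $k$-closed.
\end{lemma}

\begin{proof}
The derivations preserve the valuation ring and commute with the residue
map. Let $B\subset\mathcal P(K)$ be a subfield of rank at most $k$
containing $\C$. Its residue field $B_0\subset K$ also has rank at most $k$,
because a Jacobian minor with nonzero residue is nonzero.
Hence $\overline B_0\subset K$.

The algebraic closure of $\mathcal P(K)$ is the union of the fields
$\mathcal P(K_1)$ over all finite extensions $K_1/K$. The group
$\operatorname{Gal}(\overline K/K)$ acts on the coefficients, with fixed
field $\mathcal P(K)$. Let $b\ne0$ be algebraic over $B$, with leading
coefficient $c$. Some power $b^r$ has the same order as an element
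$b_0\in B$. The residue of $b^r/b_0$ is algebraic over $B_0$ and so lies
in $K$. Thus $c^r\in K$, and therefore $c\in K$.

Suppose that a Galois automorphism $\sigma$ moves $b$. The element
$b'=\sigma b-b$ is algebraic over $B$, so its leading coefficient $c'$ lies
in $K$. Choose $e\ge1$ with $\sigma^eb=b$. The sum $\sum_{i<e}\sigma^ib'$ is
zero, but its coefficient at the order of $b'$ is $ec'\ne0$.
This contradiction shows that $\overline B\subset\mathcal P(K)$.
\end{proof}

\begin{proposition}[Elimination of a quadrature]\label{p:quad}
Let $K$ be $k$-closed. Then $K'^{(k)}\cap\overline K=K$ in each of the
following cases:
\begin{enumerate}
\item[\rm(a)] $K'=K(t)$, where $t$ is transcendental over $K$ and all
$\partial_it=0$;
\item[\rm(b)] $K\subset K'\subset\U$ is a step {\rm(Q)}.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to embed $K'$, as a differential field over $K$, in a field
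$\mathcal P(K)$ of Lemma~\ref{l:puiseux}. Then $K'^{(k)}$ embeds there too,
and $K$ is algebraically closed in $\mathcal P(K)$. In case (a), take $s=t$.

In case (b), put $a_i=\eta(t)(\partial_i)\in K$. For $f\in\C(\Gamma)$,
\[
 \partial_if(t)=a_i\,(df/\eta)(t).
\]
If $t$ is algebraic over $K$, its conjugates satisfy the same equations.
The coefficients of the minimal polynomial of $f(t)$ then have rank at most
one, so $K'=K$. Otherwise $K'$ is the function field of $\Gamma$ over $K$.
Expand its elements in a local parameter $s$ at a pole of $\eta$. We have
$ds/\eta=h(s)\in s\C[[s]]$, and the embedding is differential if we set
$\partial_is=a_ih(s)$.
\end{proof}

For a differential subfield $K\supset K_0$ of $\U$, let $K^\sharp$ be its
closure in $\U$ under steps (A) and (Q). Applying
Proposition~\ref{p:quad}(b) to a tower from the top down gives
\begin{equation}\label{eq:sharp}
 K^\sharp\cap\overline K=K^{(k)}.
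\end{equation}

\section{Differential forms and Lie algebras}\label{s:forms}

\subsection{Forms that vanish on the derivations}

Let $\Omega$ be the space of K\"ahler differentials of $\U$ over $\C$.
Elements of $\U$ have linearly independent differentials in $\Omega$ exactly
when they are algebraically independent. For a subfield $F\supset\C$, write
$\Omega_F$ for the $F$-span of $dF$ and $\Omega(F)$ for its $\U$-span.
Let $T$ be the $\U$-span of the $\partial_i$, and put
\[
 N=\{\omega\in\Omega:\omega(T)=0\},\qquad N(F)=N\cap\Omega(F).
\]
The codimension of $N(F)$ in $\Omega(F)$ is $\rank F$.

On $N$, the Lie derivative along $X\in T$ is $\Lie_X=i_Xd$, which is linear
in $X$. This makes $N$ a left module over the Noetherian ring
$\U[\partial_1,\ldots,\partial_n]$. For $a\in\U$, the form
$\delta a=da-\sum_i(\partial_ia)\,dx_i$ belongs to $N$, and
$\Lie_{\partial_i}\delta a=\delta(\partial_ia)$.

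An element of a module is \emph{horizontal} if all $\partial_i$ annihilate
it. We use the following standard facts. Horizontal elements independent
over $\C$ are independent over $\U$. If a module is spanned by horizontal
elements, so is every submodule. By the choice of $\U$, every
finite-dimensional module is spanned by horizontal elements.
Let $\fc$ be the complex vector space of horizontal forms in $N$, and put
$\fc(F)=\fc\cap\Omega(F)$.

Let $L\supset K_0$ be a differential subfield of $\U$. For a subfield
$B\subset L$, put $T_B=\{X\in T:XB=0\}$. We call $B$ \emph{full in $L$} if it
contains every element of $L$ annihilated by $T_B$. A full subfield is
algebraically closed in $L$, and every subfield lies in a full one of the
same rank.

\begin{lemma}[Full subfields]\label{l:full}
Let $B$ be full in $L$.
\begin{enumerate}
\item[\rm(a)] $N(B)$ is a submodule of $N$. It is spanned by forms in
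$\Omega_B$, and these are annihilated by $\Lie_X$ for $X\in T_B$.
\item[\rm(b)] A finite-dimensional subspace of $N(B)$ that is stable under
$\Lie_X$, $X\in T_B$, has a basis annihilated by these operators. If the
subspace is spanned by forms in $\Omega_L$, this basis can be taken
in $\Omega_B$.
\item[\rm(c)] $\fc(B)\cap\Omega_L\subset\Omega_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose functionally independent $w_1,\ldots,w_r\in B$, where $r=\rank B$.
Choose $L$-linear combinations $D_j$ of the $\partial_i$ with
$D_jw_l=\delta_{jl}$. For $X\in T_B$, the bracket $[X,D_j]$ annihilates all
$w_l$ and hence lies in $T_B$. It follows that $D_jB\subset B$. Since $T_B$
and the $D_j$ span $T$, the space $N(B)$ is a submodule. It is spanned by the
forms $da-\sum_j(D_ja)\,dw_j$ with $a\in B$.

If $(b_i)$ is a transcendence basis of $B$ and $X\in T_B$, then
\[
 \Lie_X\sum f_i\,db_i=\sum X(f_i)\,db_i.
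\]
This completes (a) and gives (c). For (b), take the reduced echelon basis
with respect to the $db_i$. Applying $\Lie_X$ to one of its vectors gives an
element of the subspace whose pivot coordinates all vanish, hence zero.
\end{proof}

\subsection{The smallest field of definition}

The next lemma does not involve the derivations. Its proof is the usual
argument with canonical bases.

\begin{lemma}[Field of definition]\label{l:def}
Let $\Sigma\subset\Omega$ be a finite set. Among the algebraically closed
subfields $A\supset\C$ with $\Sigma\subset\Omega_A$, there is a smallest one.
\end{lemma}

\begin{proof}
We may enlarge $\U$ and assume that it has infinite transcendence degree.
For a tuple $a$, write $[a]$ for the algebraic closure of $\C(a)$.
Choose a finite tuple $a$ with $\Sigma\subset\Omega_{[a]}$. Let $G$ be the
group of automorphisms of $\U/\C$ that fix every form in $\Sigma$.
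Choose $\sigma\in G$ for which $e=\trdeg_{[a]}[a,\sigma a]$ is maximal.
Let $W$ be the locus of $\sigma a$ over $[a]$, and let $A_0\subset[a]$ be the
algebraic closure of its field of definition.

We claim that $A_0\subset[\tau a]$ for every $\tau\in G$. Take a generic
point $a'$ of $W$ over $[a,\tau a]$. Then $a'=\rho\sigma a$ for an
automorphism $\rho$ that fixes $[a]$, and $\rho\in G$. By maximality applied
to $\tau^{-1}\rho\sigma$, the locus of $a'$ over $[\tau a]$ has dimension at
most $e$. It contains $W$ and so equals $W$. This proves the claim.

In particular, $A_0\subset[\sigma a]$, and the fields $[a]$ and $[\sigma a]$
are algebraically independent over $A_0$. Each form in $\Sigma$ lies in both
$\Omega_{[a]}$ and $\Omega_{[\sigma a]}$. Extend a transcendence basis of
$A_0$ to each of the two fields and compare coefficients. This shows that
$\Sigma\subset\Omega_{A_0}$.

Now let $\Sigma\subset\Omega_A$. We may assume that $A$ has finite
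transcendence degree. Choose $\tau$ fixing $A$ so that $\tau a$ is
independent of $a$ over $A$. Then $\tau\in G$, and
$A_0\subset[a]\cap[\tau a]\subset A$.
\end{proof}

\subsection{The Lie algebra dual to the horizontal forms}

For $\omega\in\fc$ we have $i_Xd\omega=0$ for all $X\in T$. Thus $d\omega$ is
a horizontal element of $\Lambda^2N$. The smallest subspace $M$ with
$d\omega\in\Lambda^2M$ is a finite-dimensional submodule, so it has a
horizontal basis. In that basis $d\omega$ has constant coefficients.
Hence $d\fc\subset\Lambda^2\fc$.

A subspace $\fc'\subset\fc$ is a \emph{subcoalgebra} if
$d\fc'\subset\Lambda^2\fc'$. Equivalently, it is stable under the
contractions $\omega\mapsto i_\xi d\omega$ for $\xi\in\fc^*$. Sums and
intersections of subcoalgebras are subcoalgebras. The dual space of a
subcoalgebra is a Lie algebra, with bracket
\[
 \omega([\xi,\zeta])=-d\omega(\xi,\zeta),
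\]
and the annihilator of a smaller subcoalgebra is an ideal in it.

\begin{lemma}[Subcoalgebras from subfields]\label{l:coalg}
Suppose that $\fc(L)\subset\Omega_L$ and that $B$ is full in $L$.
Then $\fc(B)$ lies in $\Omega_B$ and is a subcoalgebra.
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{l:full}(c). For $\omega\in\fc(B)$ it gives
$d\omega\in\Lambda^2\Omega(B)$, so the space $M$ above is spanned by elements
of $\fc(B)$.
\end{proof}

\section{Elimination of the transcendental steps}\label{s:elim}

\subsection{Parallel fields}

Call a differential subfield $L\supset K_0$ of $\U$ \emph{parallel} if $N(L)$
is spanned by horizontal forms that lie in $\Omega_L$. Then
$\fc(L)\subset\Omega_L$, and the $dx_i$ together with a basis of $\fc(L)$
form a basis of $\Omega_L$. An element $\xi\in\fc(L)^*$ is therefore the same
as a $K_0$-derivation of $L$ on which all forms in $\fc(L)$ take constant
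values. For horizontal $\omega$ we have
$\partial_i(\omega(\xi))=\omega([\partial_i,\xi])$. Thus $\fc(L)^*$ is the
Lie algebra of all $K_0$-derivations of $L$ that commute with
the $\partial_i$.

For an intermediate differential field $K$, the annihilator of $\fc(K)$
consists of those derivations that vanish on $K$. If $L/K$ is a
Picard--Vessiot extension, this is the Lie algebra of its Galois group.

\begin{lemma}[Quadratures preserve parallelism]\label{l:par}
If $K$ is parallel, so is $K^\sharp$.
\end{lemma}

\begin{proof}
We show by induction that, for every field $K_1$ in a tower of steps (A) and
(Q) over $K$, the space $N(K_1)$ is spanned by horizontal forms in
$\Omega_{K^\sharp}$. A step (A) does not change this space. A step (Q) over
$K_1$ adds the form
\[
 \theta=\eta(t)-\sum_ia_i\,dx_i,\qquad a_i=\eta(t)(\partial_i)\in K_1.
\]
Since $\eta$ is closed, $\Lie_{\partial_j}\theta=\delta a_j\in N(K_1)$.
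Write $\delta a_j=\sum_pf_{jp}\omega_p$, where the
$\omega_p\in\Omega_{K^\sharp}$ are independent horizontal forms and
$f_{jp}\in K^\sharp$. The Lie derivatives commute, so
$\partial_if_{jp}=\partial_jf_{ip}$. Hence $f_{jp}=\partial_jh_p$ for some
$h_p\in K^\sharp$, and $\theta-\sum_ph_p\omega_p$ is horizontal.
\end{proof}

\subsection{Changing the derivations in a semisimple extension}

A linear system with semisimple Galois group does not admit the degeneration
used in Proposition~\ref{p:quad}. Instead, we construct new derivations for
which the extension is generated by constants, up to algebraic steps.
The difficulty is to do this without increasing the rank of any subfield.

\begin{proposition}[Elimination of a semisimple step]\label{p:ss}
Let $K\subset K'$ be parallel fields, with $K$ $k$-closed and $K'$ finitely
generated over $K$. Suppose that
\begin{enumerate}
\item[\rm(i)] for some $u_1,\ldots,u_p\in K$ with $p\le k$, the field $K'$ is
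generated over $K$ by elements annihilated by $T_{\C(u)}$;
\item[\rm(ii)] the annihilator $\mathfrak a$ of $\fc(K)$ in $\fc(K')^*$ is
semisimple or zero.
\end{enumerate}
Then $K'^{(k)}\cap\overline K=K$.
\end{proposition}

\begin{proof}
Put $L=\overline{K'}$. This field is parallel, and $\fc(L)=\fc(K')$.
Let $\mathfrak g=\fc(L)^*$.

\emph{1. Splitting the horizontal forms.}
Write $\mathfrak a=\bigoplus_a\mathfrak s_a$ with $\mathfrak s_a$ simple.
The algebra $\mathfrak a$ is an ideal of $\mathfrak g$, and all its
derivations are inner. Therefore
$\mathfrak g=\mathfrak s_a\oplus\mathfrak z_a$, where $\mathfrak z_a$ is the
centralizer of $\mathfrak s_a$. Let $\fc_a\subset\fc(L)$ be spanned by the
forms $i_\xi d\omega$ with $\xi\in\mathfrak s_a$ and $\omega\in\fc(L)$.
Its annihilator is $\mathfrak z_a$. Thus $\fc_a$ is dual to $\mathfrak s_a$,
and
\[
 \fc(L)=\fc(K)\oplus\bigoplus_a\fc_a.
\]

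Let $B$ be full in $L$. By Lemma~\ref{l:coalg}, the annihilator
$\mathfrak n$ of $\fc(B)$ is an ideal of $\mathfrak g$. If
$\mathfrak n\cap\mathfrak s_a=0$, then $\mathfrak n\subset\mathfrak z_a$ and
$\fc_a\subset\fc(B)$. Otherwise $\mathfrak s_a\subset\mathfrak n$, and the
$\fc_a$-component of every element of $\fc(B)$ is zero. Hence, for some set
of indices $J(B)$,
\begin{equation}\label{eq:split}
 \fc(B)=\bigl(\fc(B)\cap\fc(K)\bigr)\oplus\bigoplus_{a\in J(B)}\fc_a.
\end{equation}

\emph{2. A transcendence basis adapted to all subfields.}
Let $F_a\subset L$ be the smallest algebraically closed field over which the
forms in $\fc_a$ are defined (Lemma~\ref{l:def}). By Lemma~\ref{l:coalg},
\[
 F_a\subset B\quad\text{whenever }a\in J(B).
\]
Bases of the spaces $\fc_a$ together form a basis of $\Omega(L)/\Omega(K)$.
Express each basis form of $\fc_a$ through differentials of elements of
$F_a$, and expand the exterior product of all these forms. Some term is
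nonzero modulo $\Omega(K)$. It provides, for each $a$, a tuple $t_a$ of
$\dim\mathfrak s_a$ elements of $F_a$, such that $t=(t_a)$ is a transcendence
basis of $L$ over $K$.

\emph{3. New derivations.}
Let $\partial'_i$ be the derivation of $L$ that agrees with $\partial_i$ on
$K$ and annihilates $t$. Write $\rank'$ for the corresponding rank. We claim
that
\begin{equation}\label{eq:rank}
 \rank'B\le\rank B\qquad\text{for every subfield }B\subset L.
\end{equation}
We may assume that $B$ is full. The submodule $N(B)\subset N(L)$ is spanned
by $\fc(B)$. By \eqref{eq:split}, the span of $\fc(B)\cap\fc(K)$ has
codimension
\[
 \rank B+\sum_{a\in J(B)}\dim\mathfrak s_a
\]
in $\Omega(B)$. These forms lie in $N(K)$, so they vanish on the
$\partial'_i$. The forms $dt_a$ with $a\in J(B)$ also lie in $\Omega(B)$ and
vanish on the $\partial'_i$. They are independent modulo $\Omega(K)$.
This proves \eqref{eq:rank}.

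\emph{4. Elimination.}
Let $F$ be the full subfield of $L$ annihilated by $T_{\C(u)}$. It has rank
at most $k$. By (i), $\Omega(L)=\Omega(K)+\Omega(F)$. Also
$\Omega(F)=N(F)+\Span(du)$, and therefore $N(L)=N(K)+N(F)$. Thus $J(F)$
contains every index, and $t\subset F$.

The fields $K$ and $F$ are linearly disjoint over $F_0=K\cap F$. Indeed, take
a shortest $K$-linear relation among elements of $F$, with one coefficient
equal to $1$. Its coefficients are annihilated by $T_{\C(u)}$, since that
space has a basis defined over $K$. It follows that $F$ is algebraic over
$F_0(t)$.

Let $M$ be the $k$-closure of $K(t)$ for the new derivations. Since
$\rank'F\le k$, we have $F\subset M$, and so $K'\subset M$. By
\eqref{eq:rank}, $M$ is also $k$-closed for the old derivations.
Hence $K'^{(k)}\subset M$. Finally, Proposition~\ref{p:quad}(a), applied to
the elements of $t$ one at a time, gives $M\cap\overline K=K$.
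\end{proof}

\subsection{Linear and automorphic steps}

\begin{lemma}[Steps (L) and (M)]\label{l:LM}
Let $K=K^\sharp$ be parallel, and let $K'$ be obtained from $K$ by a step
{\rm(L)} or {\rm(M)}. Then $K'^\sharp$ is parallel and
$K'^\sharp\cap\overline K=K$.
\end{lemma}

\begin{proof}
Consider a step (L), and put
\begin{equation}\label{eq:theta}
 \theta=dY\,Y^{-1}-Y\omega Y^{-1}.
\end{equation}
Then $\theta(\partial_i)=0$, and flatness of $\omega$ gives
$d\theta=\theta\wedge\theta$. The entries of $\theta$ are therefore
horizontal. They span $\Omega(K')$ modulo $\Omega(K)$, so $K'$ is parallel.

Let $G$ be the Galois group of $K'/K$. Let $H$ be the radical of its identity
component, and let $K''$ be the fixed field of $H$. By the Lie--Kolchin
theorem, $K'$ is obtained from $K''$ by quadratures and exponentials of
quadratures. Thus $K'^\sharp=K''^\sharp$. We check that
Proposition~\ref{p:ss} applies to $K''/K$.

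The annihilator of $\fc(K'')$ in $\fc(K')^*$ is the Lie algebra of $H$.
It is the radical of an ideal, so it is itself an ideal. Consequently
$\Lie_\xi\alpha=i_\xi d\alpha=0$ for $\xi$ in this Lie algebra and
$\alpha\in\fc(K'')$. Express $\alpha$ through the differentials of a
transcendence basis of $K''$. Its coefficients lie in $K'$ and are
annihilated by every such $\xi$. As $H$ is connected, they lie in $K''$.
Thus $K''$ is parallel. Condition (ii) holds because the Galois group of
$K''/K$ is $G/H$.

For (i), let $u$ be a transcendence basis of $S$. The entries of $Y$ are
annihilated by $T_{\C(u)}$. Let $F_0$ be the subfield of $K$ annihilated by
$T_{\C(u)}$. By the linear disjointness noted above,
\[
 K[Y,\det Y^{-1}]=K\otimes_{F_0}F_0[Y,\det Y^{-1}],
\]
and $G$ acts on the second factor. Since $H$ is normal in $G$, the field
$K''$ is the field of fractions of the $H$-invariants of this ring.
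This proves (i).

Now consider a step (M). Let $F$ be the image of $E$, so that $K'=KF$.
Form \eqref{eq:theta} for the system defining $E$, and transport it to $F$.
Its entries are horizontal. They span $N(F)$, because $u$ and $\tau$ both
have rank $p$. They therefore span the subcoalgebra $\fc(F)$ over $\C$.
The description of dual spaces given above, applied to $E$ over its base
field, identifies $\fc(F)^*$ with the Lie algebra of the Galois group of $E$.

Since $u\subset K$, we have $N(K')=N(K)+N(F)$. Hence $K'$ is parallel and
$\fc(K')=\fc(K)+\fc(F)$. Restriction identifies $\mathfrak a$ with the
annihilator of $\fc(F)\cap\fc(K)$ in $\fc(F)^*$. This is an ideal of a
semisimple algebra, so (ii) holds. Condition (i) is immediate.
In this case put $K''=K'$.

In both cases $K'^\sharp=K''^\sharp$ is parallel by Lemma~\ref{l:par}.
By \eqref{eq:sharp} and Proposition~\ref{p:ss},
\[
 K'^\sharp\cap\overline K=K''^{(k)}\cap\overline K=K.\qedhere
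\]
\end{proof}

\subsection{Proof of the comparison theorem}

$(1)\Rightarrow(2)$. Each root in the tower defining $\RD(z)$ is an algebraic
function of at most $k$ of the coefficients. Algebraic functions, including
$1/t$, are holonomic. At a generic point this gives a representation.

$(2)\Rightarrow(3)$. Let $g$ be holonomic in $p\le k$ variables. Let $u$ be a
$p$-tuple of holomorphic germs in the current field $K$. We show that $g(u)$
lies in a step (L) over $K$. The image of $u$ may be contained in the
singular locus of the system for $g$, so we use three standard results.
The germ $g$ generates a holonomic module $M$ over the Weyl algebra
\cite[\S1.4]{SST}. Inverse images of holonomic modules under morphisms of
smooth varieties are holonomic. A holonomic module is a vector bundle with
flat connection on a dense open set \cite[\S\S3.1--3.2]{HTT}.

Apply these results to the smooth locus of the Zariski closure of the image
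of $u$. Its function field is $S=\C(u)$. The inverse image of $M$ at the
generic point is a finite-dimensional $S$-vector space with a flat
connection $\omega$. By the chain rule, the $S$-linear map from this space to
$\U$ given by $1\otimes Pg\mapsto(Pg)(u)$ respects the connection. The images
of a basis thus form a solution of the system in (L). Hence $g(u)\in K(Y)$.

$(3)\Rightarrow(1)$. The field $K_0$ is parallel, since $N(K_0)=0$.
Put $\mathcal K_0=K_0^\sharp$. Perform the steps (L) and (M) of the given
tower in order, and take the closure $\sharp$ after each one. This gives
fields $\mathcal K_0\subset\cdots\subset\mathcal K_r$ with
$z\in\mathcal K_r$. By Lemmas~\ref{l:par} and~\ref{l:LM}, they are parallel
and $\mathcal K_{i+1}\cap\overline{\mathcal K_i}=\mathcal K_i$.
Since $z$ is algebraic over $K_0$, it lies in
$\mathcal K_0\cap\overline K_0$. By \eqref{eq:sharp} and \eqref{eq:rd},
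$\RD(z)\le k$.\qed

\section{Arbitrary analytic functions of one variable}\label{s:one}

In this section we prove Theorem~\ref{th:one}. If $u_v$ is constant, replace
$g_v$ by a constant. List the coordinates $x_i$ first, and then the remaining
arguments $u_v$ in their order in \eqref{eq:rep}. Number the $m$ classes by
first appearance, and let $w_j$ be the first member of the $j$th class.

Put $T_j=\{X\in T:Xw_j=0\}$. These are distinct hyperplanes in $T$.
Let $\mathcal B_j$ be the subfield of $\U$ annihilated by $T_j$.
Let $L$ be the differential field generated over $K_0$ by the $y_v$, and put
$B_j=\mathcal B_j\cap L$. The field $B_j$ is full in $L$. It contains $u_v$
and $y_v$ whenever $u_v$ belongs to the $j$th class. Define the submodules
\[
 P_j=N(B_j)\cap\sum_{l\ne j}N(B_l).
\]
They record the part of the differential equations of the internal functions
that takes part in relations between different classes. We shall see that
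the other equations can be changed freely.

\subsection{The modules of relations}

\begin{lemma}[Finiteness]\label{l:fin}
The module $P_j$ is finite-dimensional and has a basis in $\Omega_{B_j}$.
Moreover, $dP_j\subset P_j\wedge\Omega$.
\end{lemma}

\begin{proof}
The order of the classes plays no role here, so take $j=1$.
The module $N(L)$ is generated by the forms $\delta y_v$. Its submodule $P_1$
is therefore finitely generated. By Lemma~\ref{l:full}(a) and (b), $P_1$ is
spanned by forms $\omega$ with $\Lie_X\omega=0$ for all $X\in T_1$.
It suffices to show that each such form generates a finite-dimensional
module.

Choose $D\in T$ with $Dw_1=1$, and put $e_i=\Lie_D^i\omega$.
Since $[T_1,D]\subset T_1$, we have
\[
 \Lie_Xe_i=X(w_1)\,e_{i+1}\qquad(X\in T).
\]
Suppose that the module $M$ spanned by the $e_i$ is infinite-dimensional.
Then the $e_i$ are independent. If $Xw_1\ne0$, no nonzero element of $M$ lies
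in a finite-dimensional $\Lie_X$-stable subspace.

Let $l$ be minimal such that $M$ meets $N(B_2)+\cdots+N(B_l)$ nontrivially.
This intersection embeds in a quotient of $N(B_l)$. By
Lemma~\ref{l:full}(a), every element of that quotient lies in a
finite-dimensional subspace stable under $\Lie_X$ for $X\in T_l$.
Taking $X\in T_l\setminus T_1$ gives a contradiction.

The space $P_1$ is spanned by forms in $\Omega_L$, so Lemma~\ref{l:full}(b)
gives a basis in $\Omega_{B_1}$. Put $M'=\sum_{l\ne1}N(B_l)$. Each $N(B_l)$
is a hyperplane in $\Omega(B_l)$ spanned by forms in $\Omega_{B_l}$.
It is therefore integrable, and $dM'\subset M'\wedge\Omega$.
As $P_1=M'\cap\Omega(B_1)$, the map
\[
 \Lambda^2\bigl(\Omega(B_1)/P_1\bigr)\longrightarrow\Lambda^2(\Omega/M')
\]
is injective. Applying this to the differentials of the basis forms proves
the last assertion.
\end{proof}

\begin{lemma}[Nilpotency]\label{l:nil}
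There is a finite-dimensional subcoalgebra
$\mathfrak q_j\subset\Omega_{\mathcal B_j}$ such that $P_j$ is spanned by a
subspace $\mathfrak p_j\subset\mathfrak q_j$, and $\mathfrak q_j^*$ is
nilpotent of class at most $\max(m-2,0)$.
\end{lemma}

\begin{proof}
Again take $j=1$. The case $m=1$ is trivial. Put $\fc_l=\fc(\mathcal B_l)$.
By Lemma~\ref{l:coalg} with $L=\U$, this is a subcoalgebra contained in
$\Omega_{\mathcal B_l}$. The module
\[
 \Bigl\{(\omega_l)\in\bigoplus_lP_l:\ \sum_l\omega_l=0\Bigr\}
\]
is finite-dimensional and projects onto $P_1$. It is spanned by horizontal
elements. Hence $P_1$ is spanned by a finite-dimensional subspace
$\mathfrak p_1$ of the subcoalgebra
\[
 \mathfrak r=\fc_1\cap(\fc_2+\cdots+\fc_m).
\]

For $l\ne1$ we have $T_1+T_l=T$, so $\mathcal B_1\cap\mathcal B_l=\C$.
By Lemma~\ref{l:def}, a form in $\fc_1\cap\fc_l$ is defined over $\C$ and is
therefore zero. The annihilators $\mathfrak n_l\subset\fc^*$ of the $\fc_l$
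are thus ideals with
\[
 \mathfrak n_1+\mathfrak n_l=\fc^*\qquad(2\le l\le m).
\]
Consider an iterated bracket of $m-1$ elements $\xi_2,\ldots,\xi_m$ of
$\fc^*$. Modulo $\mathfrak n_1$ we may assume that $\xi_l\in\mathfrak n_l$.
The bracket then lies in $\mathfrak n_1+\bigcap_{l\ge2}\mathfrak n_l$, which
annihilates $\mathfrak r$. Thus $\mathfrak r^*$ is nilpotent of class at most
$m-2$.

Let $\mathfrak q_1\subset\mathfrak r$ be spanned by $\mathfrak p_1$ and its
images under repeated contractions $\omega\mapsto i_\xi d\omega$. The
contractions of one form span a finite-dimensional space, and $m-2$
successive contractions give zero. So $\mathfrak q_1$ is a finite-dimensional
subcoalgebra. Its dual is a quotient of $\mathfrak r^*$.
\end{proof}

\subsection{Construction of the new representation}

Choose finitely generated fields $F_j\subset B_j$ with the following
properties. The field $F_j$ contains the members of the $j$th class and the
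corresponding values $y_v$, and $P_j$ has a basis in $\Omega_{F_j}$.
The compositum $F=F_1\cdots F_m$ contains $x$ and $z$.

The space $N(F_j)$ is a hyperplane in $\Omega(F_j)$ that contains $P_j$.
It contains none of the forms $dw_j$ and $du_v$ of the $j$th class. We choose
another hyperplane
\[
 N'_j=P_j\oplus\Span(dt_j)\subset\Omega(F_j)
\]
that contains none of these forms. For $t_j$ one can take the appropriate
number of generic constant linear combinations of a transcendence basis
of $F_j$.

\begin{lemma}[Transversality]\label{l:trans}
$\Omega(F)=\Span(dx_1,\ldots,dx_n)\oplus\sum_jN'_j$.
\end{lemma}

\begin{proof}
We have $\Omega(F_j)=N'_j+\U\,dw_j$. Each $w_j$ is a polynomial in $x$ and in
elements of $F_1,\ldots,F_{j-1}$. By induction, the two summands span
$\Omega(F)$. All linear relations among the spaces $N(F_j)$ have their
components in the $P_j$. Therefore
\[
 \dim\sum_jN'_j\le\dim\sum_jP_j+\sum_j\dim\bigl(N(F_j)/P_j\bigr)
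 =\dim\sum_jN(F_j).
\]
The right side is at most $\dim N(F)=\dim\Omega(F)-n$, so the sum in the
statement is direct.
\end{proof}

Let $V$ and $V_j$ be smooth models of $F$ and $F_j$. By Lemmas~\ref{l:fin}
and~\ref{l:trans}, the system $\sum_jN'_j$ defines an algebraic foliation of
dimension $n$ on $V$. At a general point, $x$ is a system of local
coordinates on its leaves. The variety $V$ dominates the graph of the
algebraic function $z$. We can therefore choose such a general point above
the given branch of $z$.

On the leaf through this point, the elements $u_v$, $y_v$, $z$ become
holomorphic functions of $x$, and $z$ is the given branch. The polynomial
relations in \eqref{eq:rep} hold in $F$ and hence on the leaf. The leaf maps
into an integral curve $\Sigma_j\subset V_j$ of $N'_j$. Every $u_v$ of the
$j$th class is a local coordinate on $\Sigma_j$. Thus
$y_v=\widetilde g_v(u_v)$ for a holomorphic germ $\widetilde g_v$.
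We have obtained a representation of $z$ with the original scheme.

It remains to describe $\Sigma_j$. Choose a finitely generated field
$F_j^+\supset F_j$ over which $\mathfrak q_j$ is defined. Let $V_j^+$ be a
smooth model on which all the objects involved are regular. The tautological
form $\theta\in\mathfrak q_j\otimes\mathfrak q_j^*$ is flat. Let $Z$ be a
local solution of $Z^{-1}dZ=\theta$ with values in the unipotent group
$\mathcal N$ whose Lie algebra is $\mathfrak q_j^*$. A basis of
$\mathfrak q_j$ is independent over $F_j^+$, so $Z$ is a submersion at
general points.

Since $dP_j\subset P_j\wedge\Omega$, the annihilator
$\mathfrak h\subset\mathfrak q_j^*$ of $\mathfrak p_j$ is a subalgebra.
The quotient $\mathcal N/\exp\mathfrak h$ is an affine space. Its coordinates
are regular functions of $Z$ whose differentials span $P_j$. Add to them the
functions $t_j$ and a transcendence basis of $F_j^+$ over $F_j$. We obtain
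$\dim V_j^+-1$ functions with independent differentials. One of their level
curves projects locally biholomorphically onto $\Sigma_j$. By
Lemma~\ref{l:nil}, the germs $\widetilde g_v$ are unipotent of class at most
$\max(m-2,0)$. This proves Theorem~\ref{th:one}.\qed

\section{Consequences and examples}

\begin{corollary}\label{c:hilbert}
The root of Hilbert's equation
\[
 z^7+x_1z^3+x_2z^2+x_3z+1=0
\]
can be expressed by holonomic and automorphic functions of two variables,
quadratures, and inverses of abelian integrals with poles, in the sense of
steps {\rm(A), (Q), (L), (M)}, if and only if it is a superposition of
algebraic functions of two variables. The same holds for the general equation
of any degree and any number $k\ge1$ of variables.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main}. The representation constructed in the proof of
$(1)\Rightarrow(2)$ has algebraic internal functions.
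\end{proof}

\begin{corollary}\label{c:depth}
An algebraic function of two variables that has complexity $\ell$ has a
representation of depth $\ell$ whose internal functions are unipotent of
class at most $2^\ell-1$.
\end{corollary}

\begin{proof}
A binary tree of depth $\ell$ has at most $2^\ell-1$ vertices other than
leaves. The arguments at the leaves are the two coordinates. Hence
$m\le2^\ell+1$ in Theorem~\ref{th:one}.
\end{proof}

For $\ell=1$ only abelian integrals occur, in agreement with \cite{BelOne}.
Two examples from that classification show why the theorems take their
present form.

\begin{enumerate}
\item If $xy=g(a(x)+b(y))$, then $a'(x)/b'(y)=y/x$, so $a$ and $b$ are
logarithms up to affine transformations. The passage from holonomic to
algebraic functions in Theorem~\ref{th:main} therefore cannot preserve the
scheme.

\item Let $I$ be a local inverse of $\wp$. The function $\wp(I(x)+I(y))$ is
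algebraic. The same computation shows that, in any representation
$g(a(x)+b(y))$, the function $g$ is $\wp$ up to an affine change of its
argument. Inversion of integrals therefore cannot be omitted from
Theorem~\ref{th:one}.
\end{enumerate}

\section*{Concluding remarks}
\addcontentsline{toc}{section}{Concluding remarks}

By Theorem~\ref{th:main}, any lower bound for the resolvent degree is also a
lower bound for formulas built from the special functions admitted there.
Conversely, any such formula with few variables can be converted into an
algebraic one.

For arbitrary analytic functions the comparison is incomplete. When $k=1$,
Theorem~\ref{th:one} leaves only iterated integrals and their inversion.
Theorem~\ref{th:main} removes the integrals themselves, and the inverse of a
single abelian integral with a pole. It does not cover the simultaneous
inversion of several integrals, or the inversion of an integral of the first
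kind. In the latter case the vector field dual to $\eta$ has no zero, so the
degeneration in Proposition~\ref{p:quad} is unavailable. We do not know
whether elliptic functions can lower the number of variables needed to solve
an algebraic equation. For $k\ge2$, an analogue of Theorem~\ref{th:one} also
remains to be found.

\end{document}
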